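\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\bE{\mathbb{E}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\fR{\mathbf{R}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

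\begin{document}

\title[Nonlinear Calder\'on--Zygmund estimates for SPDEs]
{Nonlinear Calder\'on--Zygmund estimates for stochastic partial differential
equations with VMO gradient noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60H15, 35B45, 35K59, 35R05, 42B25}
\keywords{Stochastic partial differential equation, maximal $L_p$-regularity,
gradient noise, VMO coefficients, monotone operator}

\begin{abstract}
We prove maximal $L_p$-regularity, for every $p\ge2$, for the nonlinear equation
$$
du=\dv\big(a(t,x,\nabla u)+f\big)\,dt+\big(\sigma^k(t,x,\nabla u)+g^k\big)\,dW^k_t .
$$
The coefficients are Lipschitz in $\nabla u$ and satisfy the stochastic
parabolicity condition of the $L_2$-theory. They are only measurable in
$(\omega,t)$ and have small mean oscillation in $x$. The noise coefficient need
not be small, linear or continuous in $x$. In the linear case this removes the
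continuity of $\sigma$ from Krylov's $W^1_p$-theory. The proof uses no kernel.
We apply It\^o's formula to a convex functional which measures the distance of
the solution from the Lipschitz functions. We also show that one jump of
$\sigma$ can destroy the estimate, even when $d=1$ and the principal part is the
Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

The model result of the parabolic Calder\'on--Zygmund theory is that the solution of
$$
u_t=\Delta u+\dv f,\qquad u(0)=0,
$$
satisfies $\|\nabla u\|_{L_p}\le N\|f\|_{L_p}$. This was first obtained from
singular integrals, but it remains true where there is no kernel to work with.
The Laplacian may be replaced by a nonlinear monotone operator, and the
coefficients may be discontinuous as long as their mean oscillation in $x$ is
small. See \cite{Iw,CP,AM,BOR} for nonlinear equations and \cite{CFL,Kr07} for
VMO coefficients.

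For the stochastic heat equation $du=\Delta u\,dt+g^k\,dW^k_t$, the estimate
\begin{equation}\label{model}
\bE\iint|\nabla u|^p\,dx\,dt\le N\,\bE\iint|g|_{l_2}^p\,dx\,dt,\qquad p\ge2,
\end{equation}
is due to Krylov \cite{Kr94,Kr99}. It was extended to operators with an
$H^\infty$-calculus in \cite{NVW}. I.~Kim and K.-H.~Kim \cite{KK} placed it in
a Calder\'on--Zygmund theory of stochastic singular integrals, with the aim of
reaching as large a class of SPDEs as possible, and Lorist and Veraar \cite{LV}
developed this theory for operator-valued kernels. These results require the
solution to be an It\^o integral of $g$ against an adapted kernel. There is no
such representation for nonlinear equations. There is none either for linear
equations with gradient noise,
\begin{equation}\label{linear intro}
du=D_i\big(a^{ij}D_ju+f^i\big)\,dt+\big(\sigma^{ik}D_iu+g^k\big)\,dW^k_t,
\end{equation}
because the solution operator from time $s$ to time $t$ depends on the noise
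after $s$.

The usual approach to \eqref{linear intro} is to remove an $x$-independent
$\sigma$ by the It\^o--Wentzell formula and then to perturb $\sigma$ in the
supremum norm. For this reason the $W^1_p$-theory of Krylov \cite{Kr09} admits
$a^{ij}$ of class VMO in $x$ but asks $\sigma$ to be continuous in $x$, up to a
uniformly small error. The mixed-norm results of \cite{PV,AV24} also use the
continuity of $\sigma$. In the same way, a nonlinear function of $\nabla u$ in
the highest order terms is admitted in \cite{Kr99,AV} as a perturbation, with
a Lipschitz constant that is small in terms of $p$. By contrast, the
$L_2$-theory of Krylov and Rozovskii \cite{KR} needs only monotonicity. For
merely measurable coefficients the gradient can in general be integrated only
to a power slightly above $2$; see \cite{BV} for self-improvement results in
the stochastic setting. Bounds and continuity for $u$ itself are studied in
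\cite{DG,ASV}.

Our purpose is to prove the stochastic version of the nonlinear
Calder\'on--Zygmund theorem with VMO coefficients. We consider
$$
du=\dv\big(a(t,x,\nabla u)+f\big)\,dt+\big(\sigma^k(t,x,\nabla u)+g^k\big)\,dW^k_t
$$
with predictable Lipschitz $a,\sigma$ which satisfy the strong monotonicity
condition of the $L_2$-theory. We show that for each $p\geq 2$
$$
f,g\in L_p\quad\Longrightarrow\quad\nabla u\in L_p
$$
on $\Omega\times(0,T)\times\fR^d$, provided that the mean oscillations of $a$
and $\sigma$ in $x$, averaged over small parabolic cylinders, are small
(Theorem \ref{main thm}). The parabolicity condition does not depend on $p$.
To our knowledge the theorem is new in each of two special cases: for the
linear equation \eqref{linear intro} with $\sigma$ in VMO, and for nonlinear
gradient noise that does not depend on $x$ at all, such as
$$
du=\Delta u\,dt+(c|\nabla u|+g)\,dW_t,\qquad c^2<2 .
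$$
We treat scalar equations in the whole space. Systems, domains and mixed norms
are not considered.

Let us explain the method. The deterministic proofs select cylinders on which
$\nabla u$ has a given size and compare $u$ there with the solution of a frozen
equation. For an SPDE the selection depends on the future, whereas the
comparison holds only in expectation, so the two steps do not fit together. We
reverse their order. For each level $\lambda$ we apply It\^o's formula once, to
$$
V(u)=\min_v\Big\{\frac12\|u-v\|_{L_2}^2+\sum_{i,n}4^{-n}\int_{\fR^d}
\Phi\Big(\frac{v(x+2^{-n}e_i)-v(x)}{2^{-n}}\Big)dx\Big\},
$$
where $\Phi$ is convex and vanishes on $[-\lambda,\lambda]$. The second
derivative of $V$ is itself a minimum, so every test function gives an upper
bound for the It\^o correction. The drift of $V(u(t))$ can therefore be
estimated for each fixed $(\omega,t)$, and the coefficients can be frozen in a
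way that looks into the future.

Several ingredients are classical. The functional $V$ is a Moreau--Yosida
envelope \cite{Br}. Its minimizer plays the role of the Lipschitz truncations
of \cite{AF,KL}. The maximal function in Section \ref{sec level} is a variant
of Calder\'on's \cite{Ca}. The passage from level sets to $L_p$-norms follows
\cite{CP,AM}, and small $p$ are reached by nonlinear interpolation as in
\cite{Ta}.

Section \ref{sec main} states the theorem. Section \ref{sec level} proves a
level set inequality, from which the theorem is derived in Section
\ref{sec proof}. Section \ref{sec appl} contains the linear theory, H\"older
estimates and a counterexample.

The following notation is used throughout. We write $D_i=\partial/\partial x^i$,
$s_+=\max(s,0)$, and $e_i$ for the $i$-th unit vector, and we sum over repeated
indices. The Euclidean norm and the $l_2$-norm are both denoted by $|\cdot|$,
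as is Lebesgue measure. The inner product of $L_2=L_2(\fR^d)$ is
$(\cdot,\cdot)$. The symbols $\int$ and $\iint$ without limits mean integration
over $\fR^d$ and $\fR^{d+1}$, and $\fint$ is an average. Functions given for
$t>0$ are extended by zero to $t\le0$. We put
$$
C_r(t,x)=(t-r^2,t+r^2)\times B_r(x).
$$
These cylinders are the balls of the parabolic metric
$\max(|t-s|^{1/2},|x-y|)$, and $\dist$ refers to this metric. The letter $N$
stands for constants that may change at each occurrence.

\section{Main result}\label{sec main}

Let $(\Omega,\cF,P)$ carry a filtration $(\cF_t)$ satisfying the usual
conditions and independent $(\cF_t)$-Wiener processes $W^1,W^2,\dots$. Let
$\cP$ be the predictable $\sigma$-algebra, and set
$$
\bL_p=L_p(\Omega\times(0,\infty),\cP;L_p(\fR^d)),\qquad
\bH^1_p=L_p(\Omega\times(0,\infty),\cP;W^1_p(\fR^d)).
$$
We use the same symbols for functions with values in $\fR^d$ or $l_2$, and
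write $\|f\|_p=(\bE\iint|f|^p)^{1/p}$.

Let $a=a(\omega,t,x,\xi)\in\fR^d$ and $\sigma=\sigma(\omega,t,x,\xi)\in l_2$ be
$\cP\otimes\mathcal B(\fR^d\times\fR^d)$-measurable. For $\mu>0$ consider
\begin{equation}\label{eqn}
\begin{aligned}
du&=\big[\dv\big(a(t,x,\nabla u)+f\big)+f^0-\mu u\big]dt\\
&\quad+\big(\sigma^k(t,x,\nabla u)+g^k\big)dW^k_t,\qquad u(0)=0 .
\end{aligned}
\end{equation}

\begin{defn}
Let $p\ge2$ and $f^0,f,g\in\bL_p$. A function $u\in\bH^1_p$ is a solution of
\eqref{eqn} if for each $\varphi\in C_0^\infty(\fR^d)$ and almost all
$(\omega,t)$
\begin{align*}
(u(t),\varphi)&=\int_0^t\big[-(a(\nabla u)+f,\nabla\varphi)+(f^0-\mu u,\varphi)\big]ds\\
&\quad+\int_0^t(\sigma^k(\nabla u)+g^k,\varphi)\,dW^k_s .
\end{align*}
\end{defn}

\begin{assumption}[Stochastic parabolicity]\label{as par}
There are $\nu,K>0$ such that, for all $(\omega,t,x)$ and $\xi,\eta\in\fR^d$,
we have $a(0)=0$, $\sigma(0)=0$, and
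\begin{gather*}
|a(\xi)-a(\eta)|+|\sigma(\xi)-\sigma(\eta)|\le K|\xi-\eta|,\\
(a(\xi)-a(\eta))\cdot(\xi-\eta)-\tfrac12|\sigma(\xi)-\sigma(\eta)|^2\ge\nu|\xi-\eta|^2 .
\end{gather*}
\end{assumption}

The values at $\xi=0$ can always be moved into $f$ and $g$. By Young's
inequality, Assumption \ref{as par} implies that for all $e\in\fR^d$ and
$e'\in l_2$
\begin{equation}\label{young}
\begin{aligned}
&-(a(\xi)-a(\eta)+e)\cdot(\xi-\eta)+\tfrac12|\sigma(\xi)-\sigma(\eta)+e'|^2\\
&\qquad\le-\tfrac\nu2|\xi-\eta|^2+N(\nu,K)\big(|e|^2+|e'|^2\big).
\end{aligned}
\end{equation}
The dependence on $x$ is measured by
$$
\vartheta(t,y,z)=\sup_{\xi\ne0}
\frac{|a(t,y,\xi)-a(t,z,\xi)|+|\sigma(t,y,\xi)-\sigma(t,z,\xi)|}{|\xi|}\le2K .
$$

\begin{assumption}[Small mean oscillation, with parameter $\gamma$]\label{as osc}
There is $R_0\in(0,\infty)$ such that for all $\omega$, $t\ge0$, $x\in\fR^d$
and $r\le R_0$
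$$
\fint_t^{t+r^2}\fint_{B_r(x)}\fint_{B_r(x)}\vartheta(s,y,z)\,dy\,dz\,ds\le\gamma .
$$
\end{assumption}

The coefficients are said to be in $VMO_x$ if this holds for every $\gamma>0$,
with $R_0$ depending on $\gamma$. No regularity in $\omega$ or $t$ is involved.

\begin{thm}\label{main thm}
Let $p\in[2,\infty)$ and let Assumption \ref{as par} hold. There are constants
$\gamma_0>0$ and $N$, depending only on $d,p,\nu,K$, with the following
property. If Assumption \ref{as osc} holds with $\gamma=\gamma_0$ and
$\mu\ge R_0^{-2}$, then for all $f^0,f,g\in\bL_p$ equation \eqref{eqn} has a
unique solution $u\in\bH^1_p$, and
\begin{equation}\label{main est}
\mu^{1/2}\|u\|_p+\|\nabla u\|_p\le N\big(\mu^{-1/2}\|f^0\|_p+\|f\|_p+\|g\|_p\big).
\end{equation}
\end{thm}

The proof occupies Sections \ref{sec level} and \ref{sec proof}.

\begin{remark}\label{rem finite}
The term $-\mu u$ is immaterial on finite time intervals. If $u$ solves the
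equation without it, then $e^{-\mu t}u$ solves \eqref{eqn} with the
coefficients $e^{-\mu t}a(t,x,e^{\mu t}\xi)$ and
$e^{-\mu t}\sigma(t,x,e^{\mu t}\xi)$, which have the same $\nu$, $K$ and
$\vartheta$. Hence the theorem holds on $(0,T)$ for the equation without
damping, with $N$ depending also on $T$ and $R_0$.
\end{remark}

\section{A level set inequality}\label{sec level}

In this section $\mu=1$, $p\ge2$, Assumption \ref{as par} holds, and
Assumption \ref{as osc} holds with $R_0=1$ and some $\gamma>0$. Put
$$
F=a(\nabla u)+f,\qquad H=\sigma(\nabla u)+g,\qquad G=|f^0|+|f|+|g| .
$$
We call a solution $u$ \emph{smooth} if $u,f^0,F,H$ and all their derivatives
in $x$ belong to $\bL_2\cap\bL_p$. We then use the version of $u$ which is
continuous in $t$ with values in every $W^n_2(\fR^d)$. In particular $u$ is
continuous in $(t,x)$ and each $u(t,\cdot)$ is bounded. For $L\ge16$ define
$$
\cN u(t,x)=\sup\Big\{r^{-1}\osc_{B_r(y)}u(s,\cdot):\ r>0,\ (t,x)\in C_{Lr}(s,y)\Big\}.
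$$
This function is measurable, but it is not adapted.

\begin{thm}[Level set inequality]\label{level thm}
There are $L\ge16$ and $N$, depending only on $d,\nu,K$, such that for every
smooth solution $u$ and all $\lambda>0$, $m\ge1$,
\begin{align*}
\sum_{i=1}^d\bE\iint(|D_iu|-2\lambda)_+^2
&\le N\,\bE\iint(G^2+\gamma m^2\lambda^2)1_{\cN u>\lambda}\\
&\quad+N\,\bE\iint\Big(|\nabla u|^21_{|\nabla u|>m\lambda}+(4L|u|-\lambda)_+^2\Big).
\end{align*}
\end{thm}

We prove this after five lemmas. The constant $L$ is chosen in Lemma
\ref{lem drift}.

Fix $\lambda>0$ and define $\Phi\in C^2(\fR)$ by
$$
\Phi(0)=\Phi'(0)=0,\qquad\Phi''(s)=\min\big\{(|s|/\lambda-1)_+,1\big\}.
$$
Then $\Phi$ is convex and even, and
\begin{equation}\label{Phi bounds}
\tfrac12(|s|-2\lambda)_+^2\le\Phi(s)\le\tfrac12(|s|-\lambda)_+^2 .
\end{equation}
Let $n_0$ be the least integer with $2^{n_0}\ge L$, and fix an integer
$n_1>n_0$. The index $\alpha=(n,i)$ runs over $n_0\le n\le n_1$ and
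$1\le i\le d$. Set
$$
h_\alpha=2^{-n},\qquad\delta_\alpha v(x)=\frac{v(x+h_\alpha e_i)-v(x)}{h_\alpha},
$$
and for $u,v\in L_2$
$$
\Psi(v)=\sum_\alpha h_\alpha^2\int\Phi(\delta_\alpha v),\qquad
V(u)=\min_{v\in L_2}\Big\{\tfrac12\|u-v\|_{L_2}^2+\Psi(v)\Big\}.
$$
The functional $\Psi$ is convex, and its derivative is Lipschitz on $L_2$. By
the standard properties of the Moreau--Yosida envelope \cite[Chapter II]{Br},
the minimizer $v=Ju$ is unique, $J$ is a contraction of $L_2$, and $V$ is
Fr\'echet differentiable with $V'(u)=u-Ju$. From now on we write
$$
v=Ju,\qquad z=u-v .
$$
The Euler--Lagrange equation is
\begin{equation}\label{EL}
z=\sum_\alpha h_\alpha^2\,\delta_\alpha^*\Phi'(\delta_\alpha v),
\end{equation}
where $\delta_\alpha^*$ is the adjoint of $\delta_\alpha$. Since $J$ commutes
with translations, $u\in W^1_2$ implies $v,z\in W^1_2$. In that case we put
$$
\cD=\sum_\alpha h_\alpha^2\int\Phi''(\delta_\alpha v)\,|\delta_\alpha\nabla v|^2 .
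$$

\begin{lemma}\label{lem ito}
The map $V'$ has a G\^ateaux derivative $V''$, and for $u,w\in L_2$
\begin{equation}\label{hessian}
(V''(u)w,w)=\min_{b\in L_2}\Big\{\|w-b\|_{L_2}^2
+\sum_\alpha h_\alpha^2\int\Phi''(\delta_\alpha v)|\delta_\alpha b|^2\Big\}.
\end{equation}
If $u$ is a smooth solution, then the process
$$
\cL=-(\nabla z,F)+(z,f^0-u)+\tfrac12\sum_k(V''(u)H^k,H^k)
$$
is integrable on $\Omega\times(0,\infty)$, and $\bE\int_0^\infty\cL\,dt\ge0$.
\end{lemma}

\begin{proof}
The operators
$\Psi''(v)=\sum_\alpha h_\alpha^2\delta_\alpha^*\Phi''(\delta_\alpha v)\delta_\alpha$
are self-adjoint, nonnegative and uniformly bounded on $L_2$. By dominated
convergence they depend continuously on $v$ in the strong operator topology.
From \eqref{EL},
$$
Ju_1-Ju_0=\Big(I+\int_0^1\Psi''\big(Ju_0+\theta(Ju_1-Ju_0)\big)d\theta\Big)^{-1}(u_1-u_0).
$$
Hence $V''(u)=I-(I+\Psi''(Ju))^{-1}$ exists, is strongly continuous in $u$, and
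satisfies $0\le V''\le I$. The minimum in \eqref{hessian} is attained at
$b=(I+\Psi''(v))^{-1}w$ and equals $(w-b,w)$, which proves \eqref{hessian}.

The restriction of $V$ to any finite-dimensional subspace is thus of class
$C^2$. Let $P_j$ be orthogonal projections of finite rank converging strongly
to $I$. Apply It\^o's formula to $V(P_ju(t))$, take expectations, and let
$j\to\infty$. Since $\|V'(u)\|_{L_2}\le\|u\|_{L_2}$ and $\|V''\|\le1$, dominated
convergence gives
$$
0\le\bE V(u(T))=\bE\int_0^T\cL\,dt .
$$
The same two bounds show that $\cL$ is integrable on $\Omega\times(0,\infty)$.
Now let $T\to\infty$.
\end{proof}

\begin{lemma}\label{lem diss}
For $u\in W^1_2$,
$$
\sum_{i=1}^d\int(|\delta_{(n_1,i)}u|-2\lambda)_+^2
\le N(d)\Big(\cD+\|\nabla z\|_{L_2}^2+\int(4L|u|-\lambda)_+^2\Big).
$$
\end{lemma}

\begin{proof}
Let $\Gamma(s)=\int_0^s\sqrt{\Phi''}$. Since $\Phi''(s)$ increases with $|s|$,
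for $s_1<s<s_2$ we have
$$
\min(s-s_1,s_2-s)\sqrt{\Phi''(s)}\le\Gamma(s_2)-\Gamma(s_1).
$$
(Integrate $\sqrt{\Phi''}$ over $(s,s_2)$ if $s\ge0$, and over $(s_1,s)$ if
$s<0$.) Therefore
\begin{align*}
\frac{\Phi(s_1)+\Phi(s_2)}2-\Phi\Big(\frac{s_1+s_2}2\Big)
&=\frac12\int_{s_1}^{s_2}\min(s-s_1,s_2-s)\Phi''(s)\,ds\\
&\le\frac12\big(\Gamma(s_2)-\Gamma(s_1)\big)^2 .
\end{align*}
Let $n_0<n\le n_1$, $h=2^{-n}$ and $w=\delta_{(n,i)}v$. Then
$\delta_{(n-1,i)}v=\frac12\big(w+w(\cdot+he_i)\big)$, and so
\begin{align*}
\int\Phi(\delta_{(n,i)}v)-\int\Phi(\delta_{(n-1,i)}v)
&\le\frac12\int|\Gamma(w(\cdot+he_i))-\Gamma(w)|^2\\
&\le\frac{h^2}2\int\Phi''(w)|D_iw|^2 .
\end{align*}
Summing over $n$ and $i$, we get
$$
\sum_i\int\Phi(\delta_{(n_1,i)}v)\le\tfrac12\cD+\sum_i\int\Phi(\delta_{(n_0,i)}v).
$$
By \eqref{Phi bounds},
\begin{align*}
(|\delta_{(n_1,i)}u|-2\lambda)_+^2&\le4\Phi(\delta_{(n_1,i)}v)+2|\delta_{(n_1,i)}z|^2,\\
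\Phi(\delta_{(n_0,i)}v)&\le(|\delta_{(n_0,i)}u|-\lambda)_+^2+|\delta_{(n_0,i)}z|^2 .
\end{align*}
It remains to note that $\|\delta_{(n,i)}z\|_{L_2}\le\|D_iz\|_{L_2}$ and that,
because $2^{n_0}\le2L$, convexity gives
$\int(|\delta_{(n_0,i)}u|-\lambda)_+^2\le\int(4L|u|-\lambda)_+^2$.
\end{proof}

For the next three lemmas we fix a smooth solution $u$ and a point
$\omega\in\Omega$. Define
$$
\cO=\{(t,x):\cN u(t,x)>\lambda\},\qquad\cO_t=\{x:(t,x)\in\cO\},
$$
$$
\rho(t,x)=\tfrac18\min\big\{1,\dist((t,x),\cO^c)\big\}.
$$
The set $\cO$ is a union of cylinders and hence open. The function $\rho$ is
$\frac18$-Lipschitz in the parabolic metric. Given $t$, we say that $x$ is
\emph{$\alpha$-active} if $|\delta_\alpha v(t,x)|>\lambda$. At all other points
$\Phi'(\delta_\alpha v)$ and $\Phi''(\delta_\alpha v)$ vanish.

\begin{lemma}\label{lem active}
Let $t>0$ and $\alpha=(n,i)$. For almost every $\alpha$-active $x$, both $x$
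and $x+h_\alpha e_i$ belong to $\cO_t$, and
$$
\rho(t,x)\ge Lh_\alpha/8 .
$$
Moreover $z=0$ and $\nabla z=0$ almost everywhere outside $\cO_t$.
\end{lemma}

\begin{proof}
We suppress $t$. The functions
$$
u^+(x)=\sup_y\big(u(y)-\lambda|x-y|\big),\qquad
u^-(x)=\inf_y\big(u(y)+\lambda|x-y|\big)
$$
are $\lambda$-Lipschitz, and $u^-\le u\le u^+$. We claim that
$u^-\le v\le u^+$ almost everywhere. The function $w=(v-u^+)_+\le|z|$ is in
$L_2$, and $\Phi'(\delta_\beta u^+)=0$ for every index $\beta$. By \eqref{EL},
$$
(u-v,w)=\sum_\beta h_\beta^2\int
\big(\Phi'(\delta_\beta v)-\Phi'(\delta_\beta u^+)\big)\,\delta_\beta w\ge0,
$$
since each of the two factors is either zero or has the sign of
$\delta_\beta(v-u^+)$. On the other hand $(u-v)w\le-w^2$. Thus $w=0$. The lower
bound is proved in the same way.

Let $x$ be $\alpha$-active, $h=h_\alpha$ and $x'=x+he_i$. Suppose that
$v(x)-v(x')>\lambda h$, the other case being symmetric. Outside a null set of
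such $x$ we have $u^+(x)-u^-(x')>\lambda h$. Hence there are $y,y'$ with
$$
u(y)-u(y')>\lambda r,\qquad r:=|y-x|+h+|x'-y'|\ge h .
$$
Both $y$ and $y'$ lie in the closures of $B_r(x)$ and of $B_r(x')$. So the
oscillation of $u$ on each of these balls exceeds $\lambda r$, and
$C_{Lr}(t,x)\cup C_{Lr}(t,x')\subset\cO$. As $Lh\le1$, this proves the first
assertion. By \eqref{EL}, $z$ vanishes almost everywhere outside $\cO_t$, and
the gradient of a Sobolev function vanishes almost everywhere on its zero set.
\end{proof}

We now freeze the coefficients at the scale $\rho$. For $(t,x)\in\cO$, $t>0$
and $\rho=\rho(t,x)$ set
$$
\bar a(t,x,\xi)=\fint_{B_\rho(x)}a(t,y,\xi)\,dy,\qquad
\bar\sigma(t,x,\xi)=\fint_{B_\rho(x)}\sigma(t,y,\xi)\,dy,
$$
$$
\Theta(t,x)=\fint_{B_\rho(x)}\vartheta(t,x,y)\,dy
+\fint_{B_{2\rho}(x)}\fint_{B_{2\rho}(x)}\vartheta(t,y,y')\,dy\,dy' .
$$
By Jensen's inequality, $\bar a$ and $\bar\sigma$ satisfy the inequalities of
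Assumption \ref{as par}, and hence \eqref{young}. Also $\Theta\le4K$ and
\begin{equation}\label{frozen}
|a(t,x,\xi)-\bar a(t,x,\xi)|+|\sigma(t,x,\xi)-\bar\sigma(t,x,\xi)|\le\Theta(t,x)|\xi| .
\end{equation}

\begin{lemma}\label{lem whitney}
(i) If $(t,x)\in\cO$, $t>0$ and $h=|x-x'|\le\rho(t,x)/2$, then
$$
|\bar a(t,x',\xi)-\bar a(t,x,\xi)|^2+|\bar\sigma(t,x',\xi)-\bar\sigma(t,x,\xi)|^2
\le N(d,K)\frac{h}{\rho(t,x)}\Theta(t,x)|\xi|^2 .
$$
(ii) We have $\iint_\cO\Theta\le N(d)\gamma|\cO|$.
\end{lemma}

\begin{proof}
(i) Write $\rho=\rho(t,x)$. The balls $B=B_\rho(x)$ and $B'=B_{\rho(t,x')}(x')$
lie in $B''=B_{2\rho}(x)$. Their centers and their radii differ by at most $h$.
Hence the function $w=|B'|^{-1}1_{B'}-|B|^{-1}1_B$ satisfies $\int w=0$ and
$\int w^2\le Nh\rho^{-d-1}$. It follows that
\begin{align*}
|\bar a(t,x',\xi)-\bar a(t,x,\xi)|^2
&=\Big|\int_{B''}w(y)\fint_{B''}\big(a(t,y,\xi)-a(t,y',\xi)\big)dy'\,dy\Big|^2\\
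&\le N\frac h\rho|\xi|^2\fint_{B''}\fint_{B''}\vartheta^2(t,y,y')\,dy\,dy' .
\end{align*}
Now use $\vartheta^2\le2K\vartheta$. The same argument applies to $\bar\sigma$.

(ii) By Vitali's covering lemma there are points $(t_j,x_j)\in\cO$, with
$\rho_j=\rho(t_j,x_j)$, such that the cylinders $C_{\rho_j}(t_j,x_j)$ cover
$\cO$ and the cylinders $C_{\rho_j/5}(t_j,x_j)\subset\cO$ are disjoint. On
$C_{\rho_j}(t_j,x_j)$ we have $\frac78\rho_j\le\rho\le\frac98\rho_j$, so that
$B_{2\rho}(x)\subset B_{4\rho_j}(x_j)$. Since $4\rho_j\le1$, Assumption
\ref{as osc} gives
$$
\iint_{C_{\rho_j}(t_j,x_j)}\Theta
\le N\rho_j^d\int_{t_j-\rho_j^2}^{t_j+\rho_j^2}
\fint_{B_{4\rho_j}(x_j)}\fint_{B_{4\rho_j}(x_j)}\vartheta\,dy\,dy'\,dt
\le N\gamma\rho_j^{d+2}.
$$
Summation over $j$ finishes the proof.
\end{proof}

The next lemma is the central step. It concerns one fixed $(\omega,t)$, so it
does not matter that $\cO$, $\bar a$ and $\bar\sigma$ anticipate.

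\begin{lemma}\label{lem drift}
There is a choice of $L=L(d,\nu,K)\ge16$ such that for almost all $(\omega,t)$
$$
\cL\le-\frac\nu4\big(\cD+\|\nabla z\|_{L_2}^2\big)
+N(d,\nu,K)\int_{\cO_t}\big(G^2+\Theta|\nabla u|^2\big).
$$
\end{lemma}

\begin{proof}
We suppress $t$. Define functions in $L_2$ by
$$
\hat a(x)=\begin{cases}\bar a(x,\nabla v(x)),&x\in\cO_t,\\0,&x\notin\cO_t,\end{cases}
\qquad
\hat\sigma(x)=\begin{cases}\bar\sigma(x,\nabla v(x)),&x\in\cO_t,\\H(x),&x\notin\cO_t.\end{cases}
$$
We estimate the three terms of $\cL$. By \eqref{EL},
$(z,v)=\sum_\alpha h_\alpha^2\int\Phi'(\delta_\alpha v)\delta_\alpha v\ge0$.
Since $z$ vanishes outside $\cO_t$,
$$
(z,f^0-u)\le(z,f^0)-\|z\|_{L_2}^2\le\frac14\int_{\cO_t}|f^0|^2 .
$$
Differentiating \eqref{EL} and using that $\nabla z=0$ outside $\cO_t$, we get
$$
-(\nabla z,F)=-\int_{\cO_t}(F-\hat a)\cdot\nabla z
-\sum_\alpha h_\alpha^2\int\Phi''(\delta_\alpha v)\,
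\delta_\alpha\hat a\cdot\delta_\alpha\nabla v .
$$
For the last term of $\cL$ we take $w=H^k$ and $b=\hat\sigma^k$ in
\eqref{hessian}. Altogether,
\begin{equation}\label{split}
\cL\le\frac14\int_{\cO_t}|f^0|^2+\int_{\cO_t}I_0
+\sum_\alpha\int\Phi''(\delta_\alpha v)I_\alpha ,
\end{equation}
where
$$
I_0=-(F-\hat a)\cdot\nabla z+\tfrac12|H-\hat\sigma|^2,\qquad
I_\alpha=h_\alpha^2\Big(-\delta_\alpha\hat a\cdot\delta_\alpha\nabla v
+\tfrac12|\delta_\alpha\hat\sigma|^2\Big).
$$

On $\cO_t$ we have
$$
F-\hat a=\bar a(x,\nabla u)-\bar a(x,\nabla v)+e,\qquad
H-\hat\sigma=\bar\sigma(x,\nabla u)-\bar\sigma(x,\nabla v)+e',
$$
and $|e|+|e'|\le G+\Theta|\nabla u|$ by \eqref{frozen}. Thus \eqref{young} and
$\Theta\le4K$ give
\begin{equation}\label{I0}
I_0\le-\tfrac\nu2|\nabla z|^2+N\big(G^2+\Theta|\nabla u|^2\big).
\end{equation}

The quantity $I_\alpha$ matters only at $\alpha$-active points $x$. Let
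$x'=x+h_\alpha e_i$. By Lemma \ref{lem active} we may assume that
$x,x'\in\cO_t$ and $h_\alpha\le8\rho(x)/L\le\rho(x)/2$. Then
\begin{align*}
h_\alpha\delta_\alpha\hat a(x)
&=\big[\bar a(x',\nabla v(x'))-\bar a(x',\nabla v(x))\big]\\
&\quad+\big[\bar a(x',\nabla v(x))-\bar a(x,\nabla v(x))\big],
\end{align*}
and likewise for $\hat\sigma$. We apply \eqref{young} to $\bar a(x',\cdot)$ and
$\bar\sigma(x',\cdot)$, with the second brackets as the errors $e,e'$. By Lemma
\ref{lem whitney}(i),
$$
I_\alpha(x)\le-\frac\nu2h_\alpha^2|\delta_\alpha\nabla v(x)|^2
+N\frac{h_\alpha}{\rho(x)}\Theta(x)|\nabla v(x)|^2 .
$$
For fixed $x$, the sum of $h_\alpha/\rho(x)$ over all $\alpha$ with
$h_\alpha\le8\rho(x)/L$ is at most $16d/L$. Since $0\le\Phi''\le1$, we obtain
\begin{equation}\label{Ialpha}
\sum_\alpha\int\Phi''(\delta_\alpha v)I_\alpha
\le-\frac\nu2\cD+\frac{N_1}L\int_{\cO_t}\Theta|\nabla v|^2,
\end{equation}
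where $N_1=N_1(d,\nu,K)$ does not depend on $L$. Finally,
$\Theta|\nabla v|^2\le2\Theta|\nabla u|^2+8K|\nabla z|^2$. Take
$L=\max\{16,32KN_1/\nu\}$ and insert \eqref{I0} and \eqref{Ialpha} into
\eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{level thm}]
By Lemmas \ref{lem diss} and \ref{lem drift}, there is $N_2=N_2(d,\nu)$ such
that for almost all $(\omega,t)$
$$
\sum_i\int(|\delta_{(n_1,i)}u|-2\lambda)_+^2+N_2\cL
\le N\int_{\cO_t}\big(G^2+\Theta|\nabla u|^2\big)+N\int(4L|u|-\lambda)_+^2 .
$$
We integrate this in $t$. By Lemma \ref{lem whitney}(ii), for each $\omega$,
$$
\iint_\cO\Theta|\nabla u|^2\le4K\iint|\nabla u|^21_{|\nabla u|>m\lambda}
+N\gamma m^2\lambda^2|\cO| .
$$
Now take expectations. The term containing $\cL$ is nonnegative by Lemma
\ref{lem ito} and can be dropped. The resulting bound does not depend on $n_1$,
and Fatou's lemma as $n_1\to\infty$ gives the theorem.
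\end{proof}

\section{Proof of Theorem \ref{main thm}}\label{sec proof}

Replacing $u(t,x)$ by $\mu^{1/2}u(t/\mu,x/\mu^{1/2})$ and $W_t$ by
$\mu^{1/2}W_{t/\mu}$, we may assume that $\mu=1$ and $R_0=1$. We keep the
notation $F,H,G$ of Section \ref{sec level}. The first lemma estimates $\cN u$.
It uses only the form of the stochastic differential of $u$.

\begin{lemma}\label{lem max}
Let $p>d+2$ and let $u$ be a smooth solution. Then
$$
\|\cN u\|_p\le N(d,p,L)\,\cK,\qquad
\cK:=\|u\|_p+\|\nabla u\|_p+\|f^0\|_p+\|F\|_p+\|H\|_p .
$$
\end{lemma}

\begin{proof}
Let $M=L+1$. For $n\in\bZ$ write $C_{M2^{-n}}(t,x)=I^n(t)\times B^n(x)$, and put
$$
Y^{*n}(t,x)=\sup_{I^n(t)\times B^n(x)}|Y|,\qquad
S_n(t,x)=2^n\sup_{s\in I^n(t)}\osc_{B^n(x)}u(s,\cdot).
$$
Then $\cN u\le2\sup_nS_n$. Covering a large cylinder by small ones shows that
\begin{equation}\label{cover}
\|Y^{*n}\|_p\le N2^{(j-n)(d+2)/p}\|Y^{*j}\|_p,\qquad j\ge n .
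\end{equation}
For $\eta\in C_0^\infty(B_1)$ let $\eta_n=2^{nd}\eta(2^n\cdot)$. If
$\int\eta=0$, then for scalar or Hilbert space valued $Y$
\begin{equation}\label{lp sum}
\sum_n\|Y*\eta_n\|_p^p\le N\|Y\|_p^p ,
\end{equation}
where the convolution is in $x$. This follows by interpolation between
Plancherel's theorem and the obvious $L_\infty$-bound. We shall also use the
Sobolev inequality
\begin{equation}\label{sob}
\sup_{B^n(x)}|Y|^p\le N\fint_{B^n(x)}\big(|Y|^p+2^{-np}|\nabla Y|^p\big).
\end{equation}

\emph{Step 1: oscillation in time.} For $n\ge0$ let $U^\eta_n=2^nu*\eta_n$.
Then $\nabla U_n^\eta=2^nU_n^{\nabla\eta}$ and
$$
dU^\eta_n=\big[4^nF^i*(D_i\eta)_n+2^n(f^0-u)*\eta_n\big]dt+2^nH^k*\eta_n\,dW^k_t .
$$
Since $|I^n(t)|=2M^24^{-n}$, the Burkholder--Davis--Gundy and H\"older
inequalities give, for fixed $t$ and $y$,
\begin{align*}
&\bE\sup_{s,s'\in I^n(t)}|U^\eta_n(s,y)-U^\eta_n(s',y)|^p\\
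&\quad\le N\,\bE\fint_{I^n(t)}\big(|F^i*(D_i\eta)_n|^p+|(f^0-u)*\eta_n|^p
+|H*\eta_n|^p\big)(s,y)\,ds .
\end{align*}
Define
$$
E_n^\eta(t,x)=\sup\big\{|U^\eta_n(s,y)-U^\eta_n(s',y)|:
s,s'\in I^n(t),\ y\in B^n(x)\big\}.
$$
Apply the last estimate to $\eta$ and to $D_i\eta$, use \eqref{sob}, and
integrate in $(t,x)$. With \eqref{lp sum} we obtain
\begin{equation}\label{time osc}
\|E_0^\eta\|_p\le N\cK\ \text{ for all }\eta,\qquad
\sum_{n\ge0}\|E_n^\eta\|_p^p\le N\cK^p\ \text{ if }\int\eta=0 .
\end{equation}
Moreover,
\begin{equation}\label{sup split}
(U_n^\eta)^{*n}(t,x)\le E_n^\eta(t,x)+\fint_{I^n(t)}\sup_{B^n(x)}|U_n^\eta(s,\cdot)|\,ds .
\end{equation}
By \eqref{sob} this implies
\begin{equation}\label{sup norm}
\|(U_n^\eta)^{*n}\|_p\le\|E_n^\eta\|_p+N\|U_n^\eta\|_p+N\|U_n^{\nabla\eta}\|_p .
\end{equation}

\emph{Step 2: decomposition in frequency.} Fix an even
$\varphi\in C_0^\infty(B_1)$ with $\int\varphi=1$, and let
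$\psi=2^d\varphi(2\,\cdot)-\varphi$. Then
\begin{equation}\label{decomp}
u=u*\varphi_n+\sum_{j\ge n}2^{-j}U_j^\psi .
\end{equation}
We have $\psi=D_i\zeta^i$ with the odd functions
$\zeta^i(x)=x^i\int_1^2\theta^{d-1}\varphi(\theta x)\,d\theta$. Hence
$U_j^\psi=D_iu*\zeta^i_j$ and $U_j^{\nabla\psi}=\nabla u*\psi_j$, and all these
kernels have mean zero. By \eqref{lp sum}, \eqref{time osc} and
\eqref{sup norm}, the numbers $b_j=\|(U_j^\psi)^{*j}\|_p$ satisfy
\begin{equation}\label{bj}
\sum_{j\ge0}b_j^p\le N\cK^p .
\end{equation}

\emph{Step 3: small scales.} Let $n\ge0$. By \eqref{decomp},
$$
S_n\le2M(U_n^{\nabla\varphi})^{*n}+2\sum_{j\ge n}2^{n-j}(U_j^\psi)^{*n}.
$$
Since $U_n^{\nabla\varphi}=\nabla u*\varphi_n$, \eqref{sup split} gives
$(U_n^{\nabla\varphi})^{*n}\le E_n^{\nabla\varphi}+N\cM(|\nabla u|)$. Here $\cM$
is the parabolic Hardy--Littlewood maximal operator, applied for each $\omega$.
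Put $\varepsilon=1-(d+2)/p>0$. Using \eqref{cover}, we find that
$$
S_n\le N\cM(|\nabla u|)+R_n,\qquad
\|R_n\|_p\le N\|E_n^{\nabla\varphi}\|_p+N\sum_{j\ge n}2^{-(j-n)\varepsilon}b_j .
$$
By \eqref{time osc}, \eqref{bj} and Young's inequality for sequences,
$\sum_{n\ge0}\|R_n\|_p^p\le N\cK^p$. Together with the maximal theorem this
yields $\|\sup_{n\ge0}S_n\|_p\le N\cK$.

\emph{Step 4: large scales.} Use \eqref{decomp} with $n=0$, followed by
\eqref{cover}, \eqref{time osc}, \eqref{sup norm} and \eqref{bj}:
$$
\|u^{*0}\|_p\le\|(U_0^\varphi)^{*0}\|_p+N\sum_{j\ge0}2^{-j\varepsilon}b_j\le N\cK .
$$
For $n<0$ we have $S_n\le2^{n+1}u^{*n}$, so that
$\|S_n\|_p\le N2^{n\varepsilon}\cK$ by \eqref{cover}. These bounds are summable
over $n<0$.
\end{proof}

\begin{lemma}\label{lem apriori}
Let $p>d+2$. There are $\gamma_1>0$ and $N$, depending only on $d,p,\nu,K$,
with the following property. If Assumption \ref{as osc} holds with
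$\gamma=\gamma_1$, and $u\in\bH^1_2\cap\bH^1_p$ is a solution with
$f^0,f,g\in\bL_2\cap\bL_p$, then
\begin{equation}\label{apriori}
\|u\|_p+\|\nabla u\|_p\le N\|G\|_p .
\end{equation}
\end{lemma}

\begin{proof}
Let the superscript $(\varepsilon)$ denote mollification in $x$. Then
$u^{(\varepsilon)}$ is a smooth solution of \eqref{eqn} with the free terms
$$
(f^0)^{(\varepsilon)},\qquad F^{(\varepsilon)}-a(\nabla u^{(\varepsilon)}),\qquad
H^{(\varepsilon)}-\sigma(\nabla u^{(\varepsilon)}).
$$
As $\varepsilon\to0$ these converge in $\bL_p$ to $f^0,f,g$. So we may assume
that $u$ is smooth.

It\^o's formula for $\|u(t)\|_{L_p}^p$ (see \cite{Kr10}) gives
$$
\|u\|_p^p\le(p-1)\,\bE\iint|u|^{p-2}\big(-F\cdot\nabla u+\tfrac12|H|^2\big)
+\bE\iint|u|^{p-1}|f^0| .
$$
By \eqref{young} with $\eta=0$, we have $-F\cdot\nabla u+\frac12|H|^2\le NG^2$.
H\"older's inequality then yields $\|u\|_p\le N\|G\|_p$. Consequently, by Lemma
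\ref{lem max},
\begin{equation}\label{N bound}
\|\cN u\|_p\le N\big(\|\nabla u\|_p+\|G\|_p\big).
\end{equation}

Multiply the inequality of Theorem \ref{level thm} by $\lambda^{p-3}$ and
integrate over $\lambda>0$. Since
$\int_0^\infty\lambda^{p-3}(s-\lambda)_+^2\,d\lambda=c_ps^p$ with
$0<c_p<\infty$, we get
$$
\|\nabla u\|_p^p\le N\Big(\|G\|_p^2\|\cN u\|_p^{p-2}+\gamma m^2\|\cN u\|_p^p
+m^{2-p}\|\nabla u\|_p^p+\|u\|_p^p\Big).
$$
By \eqref{N bound} and Young's inequality,
$$
\|\nabla u\|_p^p\le\big(\tfrac14+N_3m^{2-p}+N_3\gamma m^2\big)\|\nabla u\|_p^p
+N(1+\gamma m^2)\|G\|_p^p ,
$$
where $N_3=N_3(d,p,\nu,K)$. Choose $m\geq1$ with $N_3m^{2-p}\le\frac14$, and
then $\gamma_1$ with $N_3\gamma_1m^2\le\frac14$. As $\|\nabla u\|_p<\infty$,
\eqref{apriori} follows.
\end{proof}

We also need the $L_2$-theory. Only Assumption \ref{as par} is used here.

\begin{lemma}\label{lem L2}
(i) If $f^0,f,g\in\bL_2$, then \eqref{eqn} has a solution in $\bH^1_2$.

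(ii) Let $q,\tilde q\in[2,\infty)$. Let $u\in\bH^1_q$ and
$\tilde u\in\bH^1_{\tilde q}$ be solutions with free terms $f^0,f,g\in\bL_q$
and $\tilde f^0,\tilde f,\tilde g\in\bL_{\tilde q}$. Put
$w=\exp(-t-\varepsilon\sqrt{1+|x|^2})$, where $\varepsilon=\varepsilon(\nu,K)>0$
is small. Then
\begin{align*}
&\bE\iint w\big(|u-\tilde u|^2+|\nabla(u-\tilde u)|^2\big)\\
&\quad\le N(\nu,K)\,\bE\iint w\big(|f^0-\tilde f^0|^2+|f-\tilde f|^2+|g-\tilde g|^2\big).
\end{align*}
If $q=\tilde q=2$, this also holds with $w=1$.
\end{lemma}

\begin{proof}
On each interval $(0,T)$, part (i) is the existence theorem for monotone
coercive equations \cite{KR}. The energy estimate, which follows from
\eqref{young}, is uniform in $T$.

For (ii), note that $w$ is bounded and integrable on $(0,\infty)\times\fR^d$,
so $w^{1/2}(u-\tilde u)\in\bH^1_2$. Apply It\^o's formula for the square of the
$L_2$-norm \cite{KR} to this function, and use \eqref{young}. The term
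containing $\partial_tw$ is nonpositive. Since $|\nabla w|\le\varepsilon w$,
the term containing $\nabla w$ is at most
$$
N\varepsilon\,\bE\iint w\,|u-\tilde u|\big(K|\nabla(u-\tilde u)|+|f-\tilde f|\big),
$$
and it is absorbed when $\varepsilon$ is small. If $w=1$ neither term occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Uniqueness follows from Lemma \ref{lem L2}(ii), and the case $p=2$ is contained
in that lemma. In Steps 1 and 2 we assume that $f^0,f,g\in\bL_2\cap\bL_p$, and
we prove \eqref{apriori} for the solution $u\in\bH^1_2$.

\emph{Step 1: $p>d+2$.} Let $\gamma_0=\gamma_1(d,p,\nu/2,2K)$. We do not yet
know that $u\in\bH^1_p$, so we modify the coefficients for large gradients. For
$R>1$ put
$$
\chi_R(\xi)=\big(1-R^{-1}(\log(|\xi|/R))_+\big)_+,
$$
$$
a_R=\chi_Ra+(1-\chi_R)\nu\xi,\qquad\sigma_R=\chi_R\sigma .
$$
The function $\chi_R$ has compact support and equals $1$ for $|\xi|\le R$. If
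$|\eta|\le|\xi|$, then $|\chi_R(\xi)-\chi_R(\eta)|\,|\eta|\le R^{-1}|\xi-\eta|$.
Hence, with $\chi=\chi_R(\xi)$,
\begin{align*}
a_R(\xi)-a_R(\eta)&=\chi\,(a(\xi)-a(\eta))+(1-\chi)\nu(\xi-\eta)+e,\\
\sigma_R(\xi)-\sigma_R(\eta)&=\chi\,(\sigma(\xi)-\sigma(\eta))+e',
\end{align*}
where $|e|+|e'|\le2KR^{-1}|\xi-\eta|$. Since $\chi^2\le\chi$, for large $R$ the
pair $a_R,\sigma_R$ satisfies Assumption \ref{as par} with the constants
$\nu/2$ and $2K$. Its function $\vartheta$ is at most that of $a,\sigma$.

Let $u_R\in\bH^1_2$ solve \eqref{eqn} with the coefficients $a_R,\sigma_R$. The
functions $a_R(\nabla u_R)-\nu\nabla u_R$ and $\sigma_R(\nabla u_R)$ are
bounded and belong to $\bL_2$, so they belong to $\bL_p$. Thus $u_R$ solves
$$
du_R=(\nu\Delta u_R-u_R+\dv\tilde f+f^0)\,dt+\tilde g^k\,dW^k_t,\qquad u_R(0)=0,
$$
with $\tilde f,f^0,\tilde g\in\bL_2\cap\bL_p$. By Krylov's theorem for the
stochastic heat equation \cite{Kr99,Kr09}, this linear equation has a solution
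in $\bH^1_p$ for any free terms in $\bL_p$. That solution coincides with $u_R$
by Lemma \ref{lem L2}(ii). So Lemma \ref{lem apriori} applies, and
\eqref{apriori} holds for $u_R$ uniformly in $R$.

The function $u$ solves the equation with the coefficients $a_R,\sigma_R$ if
$f$ and $g$ are changed by $(a-a_R)(\nabla u)$ and $(\sigma-\sigma_R)(\nabla u)$.
These changes tend to zero in $\bL_2$ by dominated convergence. By Lemma
\ref{lem L2}(ii), $u_R\to u$ in $\bH^1_2$, and Fatou's lemma gives
\eqref{apriori} for $u$.

\emph{Step 2: $2<p\le d+2$.} Let $q=d+3$ and let $\gamma_0$ be the constant of
Step 1 for the exponent $q$. For $\lambda>0$ let $u^\lambda$ be the solution
whose free terms are those of $u$ multiplied by $1_{G\le\lambda}$. We apply
Lemma \ref{lem L2}(ii) to $u-u^\lambda$ and Step 1 to $u^\lambda$. By
Chebyshev's inequality,
$$
\bE\big|\{|u|+|\nabla u|>2\lambda\}\big|
\le N\lambda^{-2}\,\bE\iint G^21_{G>\lambda}+N\lambda^{-q}\,\bE\iint G^q1_{G\le\lambda}.
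$$
Multiplying by $\lambda^{p-1}$ and integrating in $\lambda$, we obtain
\eqref{apriori}.

\emph{Step 3: general free terms.} Let $f^0,f,g\in\bL_p$. Multiply them by
$1_{t+|x|<j}$ and let $u_j$ be the corresponding solutions. The $u_j$ satisfy
\eqref{apriori} uniformly in $j$. By Lemma \ref{lem L2}(ii), $u_j$ and
$\nabla u_j$ converge in $L_2$ with the weight $w$. Since $a$ and $\sigma$ are
Lipschitz in $\xi$, the limit satisfies the equation, and by Fatou's lemma it
satisfies \eqref{apriori}. Undoing the scaling gives \eqref{main est}.
\end{proof}

\section{Applications}\label{sec appl}

\subsection{Linear equations with discontinuous gradient noise}
Consider
\begin{equation}\label{linear}
\begin{aligned}
du&=\big[D_i(a^{ij}D_ju+b^iu+f^i)+\tilde b^iD_iu+(c-\mu)u+f^0\big]dt\\
&\quad+(\sigma^{ik}D_iu+h^ku+g^k)\,dW^k_t,\qquad u(0)=0 .
\end{aligned}
\end{equation}
The coefficients are $\cP\otimes\mathcal B(\fR^d)$-measurable and bounded by
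$K$, where $\sigma^i$ and $h$ take values in $l_2$. We assume that
$$
\big(a^{ij}-\tfrac12\sigma^{ik}\sigma^{jk}\big)\xi^i\xi^j\ge\nu|\xi|^2 .
$$

\begin{corollary}\label{cor linear}
Let $p\ge2$. There is $\gamma_0=\gamma_0(d,p,\nu,K)>0$ with the following
property. Suppose that for all $\omega$, $t\geq0$, $x$ and $r\le R_0$
$$
\fint_t^{t+r^2}\fint_{B_r(x)}\fint_{B_r(x)}
\big(|a(s,y)-a(s,z)|+|\sigma(s,y)-\sigma(s,z)|\big)\,dy\,dz\,ds\le\gamma_0 .
$$
Then for $\mu\ge\mu_0(d,p,\nu,K,R_0)$ and $f^0,f,g\in\bL_p$, equation
\eqref{linear} has a unique solution in $\bH^1_p$, and \eqref{main est} holds.
\end{corollary}

\begin{proof}
Without the lower order terms this is Theorem \ref{main thm}, and the solution
depends linearly on the free terms. For $\mu\ge1$,
\begin{align*}
&\|bu\|_p+\|hu\|_p+\mu^{-1/2}\|\tilde b\cdot\nabla u+cu\|_p\\
&\quad\le N\mu^{-1/2}\big(\mu^{1/2}\|u\|_p+\|\nabla u\|_p\big).
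\end{align*}
So for large $\mu$ the contraction principle applies in $\bH^1_p$ with the norm
$\mu^{1/2}\|u\|_p+\|\nabla u\|_p$.
\end{proof}

\begin{example}
Let $Z_t$ be any predictable process in $\fR^d$ and let $0<\kappa^2<2$. The
coefficient of the noise in
$$
du=\Delta u\,dt+\Big(\kappa\sin\log\log\big(e+|x-Z_t|^{-1}\big)\,D_1u+g\Big)dW^1_t
$$
is in $VMO_x$, although its oscillation on every ball centered at $Z_t$ equals
$2|\kappa|$. By Theorem \ref{main thm} and Remark \ref{rem finite}, the
estimate \eqref{model} holds on finite time intervals for all $p\ge2$.
\end{example}

\subsection{H\"older continuity}
We use the following embedding \cite[Theorem 7.2]{Kr99}. Let
$1/p<\theta<\beta<1/2$, and let $u\in\bH^1_p$ satisfy
$du=(\dv F+F^0)\,dt+H^k\,dW^k_t$ and $u(0)=0$, with $F,F^0,H\in\bL_p$. Then
\begin{equation}\label{embed}
\bE\|u\|^p_{C^{\theta-1/p}([0,T];H^{1-2\beta}_p)}
\le N\big(\|u\|_p+\|\nabla u\|_p+\|F\|_p+\|F^0\|_p+\|H\|_p\big)^p,
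\end{equation}
where $H^s_p$ is the Bessel potential space and $N$ depends on
$d,p,\theta,\beta,T$.

\begin{corollary}\label{cor holder}
In the setting of Theorem \ref{main thm}, let $p>d+2$,
$0<\alpha<1-(d+2)/p$ and $T<\infty$. Then
$$
\bE\|u\|^p_{C^{\alpha/2,\alpha}([0,T]\times\fR^d)}
\le N\big(\|f^0\|_p+\|f\|_p+\|g\|_p\big)^p ,
$$
where $N$ depends only on $d,p,\nu,K,\alpha,\mu,T$.
\end{corollary}

\begin{proof}
Combine \eqref{main est}, \eqref{embed} and the Sobolev embedding. For the
regularity in $x$ take $\beta$ close to $1/p$. For the regularity in $t$ take
$\theta$ and $\beta$ just below $(1-d/p)/2$.
\end{proof}

Suppose now that $a,\sigma$ are in $VMO_x$ and that the free terms belong to
every $\bL_p$, $2\le p<\infty$. By Remark \ref{rem finite}, on $[0,T]$ the
solution is H\"older continuous with every exponent below $1$ in $x$ and below
$1/2$ in $t$, and these H\"older norms have moments of all orders. This
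applies, for example, to $du=\Delta u\,dt+(c|\nabla u|+g)\,dW^1_t$ in the whole
range $c^2<2$.

\subsection{A jump in the noise coefficient}
The oscillation condition on $\sigma$ cannot be dropped, even if $a$ is
constant and $\sigma$ is nonrandom with a single jump. We derive this from
Krylov's example of boundary irregularity \cite{Kr03} (see also the
introduction of \cite{Ge}), which gives the following. For every $\alpha>0$
there are $c\in(0,\sqrt2)$ and $\psi\in C_0^\infty(0,\infty)$ such that, with
positive probability, the solution of
\begin{equation}\label{half line}
dU=U_{xx}\,dt+cU_x\,dW^1_t\ \ (x>0),\qquad U(t,0)=0,\quad U(0,\cdot)=\psi,
\end{equation}
fails to be $\alpha$-H\"older continuous at $x=0$ for some $t\le1$.

\begin{prop}
Let $d=1$ and $p>3$. There is $c\in(0,\sqrt2)$ such that, for
$$
a(\xi)=\xi,\qquad\sigma^1(x,\xi)=c\sgn(x)\,\xi,\qquad\sigma^k=0\ \ (k\ge2),
$$
and for any $\mu>0$, equation \eqref{eqn} has no solution in $\bH^1_p$ for some
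free terms in $\bL_2\cap\bL_p$.
\end{prop}

\begin{proof}
Fix $0<\alpha<1-3/p$ and take $c,\psi,U$ as above. Extend $U$ and $\psi$ as odd
functions of $x$. Then $dU=U_{xx}\,dt+c\sgn(x)U_x\,dW^1_t$ on the whole line.
Indeed, against an even test function every term vanishes, and an odd test
function is admissible in \eqref{half line}. Hence $u=e^{-\mu t}(U-\psi)$ is
the $\bH^1_2$-solution of \eqref{eqn} with
$$
f=0,\qquad f^0=e^{-\mu t}\psi'',\qquad g^1=ce^{-\mu t}\sgn(x)\psi' .
$$
A solution in $\bH^1_p$ would coincide with $u$, by Lemma \ref{lem L2}(ii) and
scaling. By \eqref{embed} and the Sobolev embedding, almost surely $U(t,\cdot)$
would then be $\alpha$-H\"older continuous for all $t\le1$. This contradicts
the choice of $U$.
\end{proof}

\end{document}
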